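# The entropy of the random minimum spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of a finite connected graph independent weights with a common continuous law, and consider the minimum spanning tree. We determine the probability of the observed tree up to a subexponential factor. Along any locally convergent sequence of graphs of bounded average degree, the logarithm of this probability, divided by the number of vertices, converges to a constant that depends only on the limit. This is the analogue for Kruskal's algorithm of Lyons's theorem on the number of spanning trees. On any $d$-regular graph with $n$ vertices and $d\to\infty$, the probability is $d^{-n}e^{\kappa n+o(n)}$ for an explicit universal constant $\kappa>0$. In particular, the minimum spanning tree of the complete graph has entropy $n\log n-\kappa n+o(n)$. The proofs wire together a sparse random set of vertices and study the law of the weights given the resulting forest.

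## 1 Introduction

### 1.1 A brief history of spanning tree entropy

There are two standard ways to choose a random spanning tree of a finite connected graph $G$. The first is to choose uniformly. Every tree then has probability $1/\mathrm{st}(G)$, where $\mathrm{st}(G)$ is the number of spanning trees, and this quantity is well understood. Alon [7] showed that $\log\mathrm{st}(G)=n(\log d+o(1))$ for connected $d$-regular graphs on $n$ vertices as $d\to\infty$. Lyons [12] showed that $n^{-1}\log\mathrm{st}(G)$ converges along every locally convergent sequence of graphs of bounded average degree. He called the limit the *tree entropy*.

The second way is to give the edges independent weights with a common continuous law and take the spanning tree $T$ of least total weight. Kruskal's algorithm finds $T$ by scanning the edges in increasing order of weight and keeping each edge that closes no cycle. The law of $T$ therefore does not depend on the law of the weights. We write
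$$p_G(t)=\mathbb P(T=t),\qquad H(G)=-\mathbb E\log p_G(T).$$

Much less is known about these quantities, because there is no counterpart of the matrix-tree theorem. Babson, Duchin, Iseli, Poggi-Corradini, Thurston and Tucker-Foltz [8] expressed $p_G(t)$ as a sum over orderings of edges. They showed that in the complete graph stars are the most likely trees and paths the least likely. Tapp [16] bounded the exponential rates of the most and least likely trees in square grids. Makowiec [14], remarking on the difficulty of computing the probability of an entire tree, found the asymptotic probability that the minimum spanning tree of the complete graph contains a fixed finite forest.

We ask whether the theorems of Lyons and Alon have analogues for the minimum spanning tree. For tori, convergence of $H(G)/n$ can be obtained by cutting into boxes, but this fails for expanders. To our knowledge the limit was not known to exist even for random $3$-regular graphs, and the linear term of $H(K_n)$ was unknown.

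### 1.2 The main results

All graphs are simple. We consider sequences $(G_i)$ of finite connected graphs with $n_i\to\infty$ vertices, and $T_i$ denotes the minimum spanning tree of $G_i$. Local convergence is recalled in Section 2.1.

**Theorem 1.1.** *Suppose that the graphs $G_i$ have bounded average degree and converge locally to a random rooted graph with law $\rho$. There is a constant $h(\rho)$, depending only on $\rho$, such that*
$$-\frac1{n_i}\log p_{G_i}(T_i)\to h(\rho)\quad\text{in }L^1 .$$
*In particular, $H(G_i)/n_i\to h(\rho)$.*

The next result applies to trees that need not be typical.

**Theorem 1.2.** *Suppose that the graphs $G_i$ have uniformly bounded degrees, and let $t_i$ be a spanning tree of $G_i$. Suppose that $(G_i,t_i)$ converges locally to $(G,F,o)$, where almost surely every component of $F$ has one end. Then $n_i^{-1}\log p_{G_i}(t_i)$ converges, and the limit depends only on the law of $(G,F,o)$.*

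Aldous and Steele [5, Theorem 5.4] proved that if $G_i$ converges locally to an infinite graph $(G,o)$, then $(G_i,T_i)$ converges locally in distribution to $(G,F,o)$, where $F$ is the wired minimal spanning forest. Its components have one end on $\mathbb Z^2$ [6] and on nonamenable Cayley graphs [13]. In such cases $h(\rho)$ counts the trees that look locally like $T_i$.

**Corollary 1.3.** *Suppose that the graphs $G_i$ have uniformly bounded degrees and converge locally to $(G,o)$ with law $\rho$. Suppose also that the components of the wired minimal spanning forest $F$ of $G$ almost surely have one end. Let $M_i(r)$ be the number of spanning trees $t$ for which the law of the $r$-ball around a uniform vertex of $(G_i,t)$ is within total variation distance $1/r$ of the law of the $r$-ball of $(G,F,o)$. Then*
$$\lim_{r\to\infty}\limsup_{i\to\infty}\Big|\frac1{n_i}\log M_i(r)-h(\rho)\Big|=0 .$$

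We have no closed formula for $h(\rho)$ in general. For graphs of large degree, however, the answer is explicit. Let $\theta(a)$ be the survival probability of a Poisson$(a)$ branching process, and let $A$ have distribution function $\theta$. Consider a branching process in which every individual has a *level*. The children of an individual of level $a$ are the points $y$ of a Poisson process on $(0,\infty)$ with intensity $1-\theta(a\vee y)$, and the child $y$ has level $a\vee y$.

Started from one individual of level $A$, this process dies out. Let $\pi$ be the law of its family tree, on the set $\mathcal T$ of isomorphism classes of finite rooted trees. Let $\Pi$ be the law of the tree whose subtrees at the root form a Poisson process on $\mathcal T$ with intensity $\pi$. Set
$$\kappa=\sum_{\tau\in\mathcal T}\pi(\tau)\log\frac{\pi(\tau)}{\Pi(\tau)} .\tag{1}$$
Formula (12) below gives each $\pi(\tau)$ as a finite-dimensional integral.

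**Theorem 1.4.** *We have $0<\kappa<\infty$. If $G_i$ is $d_i$-regular and $d_i\to\infty$, then*
$$\frac1{n_i}\log p_{G_i}(T_i)+\log d_i\to\kappa\quad\text{in }L^1 .$$
*In particular, $H(G_i)=n_i(\log d_i-\kappa+o(1))$.*

No expansion hypothesis is needed. By Alon's theorem, the relative entropy of the minimum spanning tree with respect to the uniform one is therefore $(\kappa+o(1))n$ on complete graphs, on hypercubes, and on all other connected regular graphs of diverging degree.

### 1.3 An overview of the proof

A tree is minimal when every other edge is the heaviest on its fundamental cycle. These cycles can be very long, so $p_G(t)$ is not visibly a local quantity. We shorten them by identifying a random set $W$ of about $\eta n$ vertices to a single point. The tree $T$ is then replaced by a subforest $T_W$ whose paths to $W$ have lengths with exponential tails. In Section 2 we show that this changes the suitably normalised log-likelihood by $O(\eta n\log(1/\eta))$.

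The probability of a given value of $T_W$ is the partition function of a system with short-range interactions. This alone does not make it local, since on an expander the boundary of a ball is as large as its interior. But the interaction is a sum of maxima, and so is convex. In Section 3 we use convexity to approximate the free energy by a sum of local terms. Theorems 1.1 and 1.2 follow in Section 4.

When the degree is large, the trees of $T_W$ are asymptotically independent branching processes. In Section 5 we compare the law of the weights given $T_W$ with the corresponding product law. Relative entropy, taken in both directions, gives matching bounds. We then let $\eta\to0$.

### 1.4 Related work

Addario-Berry [1] found the typical exponential order of the likelihood of the *ordered* sequence of edges accepted by Kruskal's algorithm on $K_n$. That likelihood is an explicit product, whereas $p_G(t)$ sums it over all orders. Mészáros [15] proved convergence of entropy for determinantal processes along locally convergent sequences. The minimum spanning tree is not determinantal.

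The branching description behind $\pi$ is essentially due to Aldous [4], who found the limit law of the fringe subtrees of the minimum spanning tree of $K_n$. Expressions like (1) occur in the large deviation theory of Bordenave and Caputo [9]. The forest $T_W$ on $K_n$ was studied by Logan, Molloy and Prałat [11] and by Addario-Berry and Barrett [2].

Approximating $T$ by a more tractable subforest, with an error that vanishes uniformly in $n$, is the scheme used in [3] for the scaling limit. There the subforest comes from the critical window. The contraction argument in Section 3 is standard for convex potentials; see for instance Funaki and Spohn [10].

## 2 Local convergence and wired forests

### 2.1 Notions of convergence

A sequence of finite graphs *converges locally* to a random rooted locally finite graph if, for every $r$, the $r$-ball around a uniform vertex converges in distribution to the $r$-ball around the root. The same definition applies to graphs with marked vertices and edges. In proofs we drop the index $i$ and write $G=(V,E)$ and $n=|V|$.

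We use the following elementary principle.

> **(A)** Let $X_i$ be integrable random variables. Suppose that for every $\varepsilon>0$ there is a constant $c_\varepsilon$ with $\limsup_i\mathbb E|X_i-c_\varepsilon|\le\varepsilon$. Then $X_i$ converges in $L^1$ to a constant.

Indeed, $|c_\varepsilon-c_{\varepsilon'}|\le\varepsilon+\varepsilon'$, so $c_\varepsilon$ has a limit as $\varepsilon\to0$.

### 2.2 Wiring a set of vertices

We take the weights $x_e$ to be exponential with mean $d$. Here $d=1$, except in Lemma 2.2(ii) and Section 5, where $d$ is the degree of $G$.

Let $W\subset V$ be non-empty. A *$W$-forest* is a spanning forest in which each tree contains exactly one vertex of $W$, its root. These are the spanning trees of the multigraph $G/W$ obtained by identifying the vertices of $W$. Let $T_W$ be the minimum spanning tree of $G/W$. An edge lies in a minimum spanning tree exactly when its endpoints are not joined by lighter edges. Hence
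$$T_W\subset T,\qquad |T\setminus T_W|=|W|-1 .$$

Fix a $W$-forest $t$. For $f\in E$, let $C_f$ be the set of edges on the path in $t/W$ between the endpoints of $f$. Thus $C_f=\{f\}$ for $f\in t$, and $C_f=\emptyset$ if both endpoints are in $W$. We set $\max\emptyset=0$.

We have $T_W=t$ if and only if $x_f>\max_{e\in C_f}x_e$ for all $f\notin t$. Integrating out the edges not in $t$ gives
$$p_W(t):=\mathbb P(T_W=t\mid W)=d^{-|t|}Z(t),\tag{2}$$
where
$$Z(t)=\int_{\mathbb R_+^t}e^{-\Phi_t(x)}\,dx,\qquad \Phi_t(x)=\frac1d\sum_{f\in E}\max_{e\in C_f}x_e .$$
Given $T_W=t$, the weights on $t$ have density $e^{-\Phi_t}/Z(t)$. The excesses $y_f=x_f-\max_{e\in C_f}x_e$, for $f\notin t$, are then independent exponentials of mean $d$. Taking $|W|=1$ gives a formula for $p_G$.

An *$\eta$-sample* is a uniformly random set of $\lceil\eta n\rceil$ vertices, independent of the weights. The *depth* $D(v)$ of $v$ in a $W$-forest is its distance to its root. Recall that Prim's algorithm grows the minimum spanning tree from a vertex by repeatedly adding the lightest edge leaving the current tree.

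**Lemma 2.1.** *Let $W$ be the union of an $\eta$-sample and a deterministic set, and run Prim's algorithm in $G$ from $v$. With probability at least $1-(1-\eta)^j$, one of the first $j$ vertices visited lies in $W$. When $W$ is first reached, the edges added so far contain the path in $T_W$ from $v$ to its root. In particular, $\mathbb P(D(v)\ge j)\le(1-\eta)^j$ in $T_W$.*

*Proof.* The order in which vertices are visited is independent of the sample. Until it reaches $W$, the algorithm coincides with Prim's algorithm in $G/W$. ∎

### 2.3 The cost of wiring

**Lemma 2.2.** *Let $W$ be non-empty and independent of the weights.*

*(i) If $|E|\le cn$ and $|W|\le\beta n$, where $\beta\le1\le c$, then*
$$\mathbb E\,|\log p_W(T_W)-\log p_G(T)|\le2\beta n\log(ec/\beta).$$

*(ii) There is an absolute constant $C$ with the following property. If $G$ is $d$-regular, $W$ is an $\eta$-sample with $\eta\le1/2$, and $d\ge 2/\eta$, then*
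$$\mathbb E\,|\log Z(T_W)-\log(d^{\,n-1}p_G(T))|\le C\eta n\log(1/\eta).$$

*Proof.* Let $S=T\setminus T_W$ and $j=|S|=|W|-1$. Computing the probability of the pair $(T,T_W)$ in two ways gives
$$\log p_W(T_W)-\log p_G(T)=J_1-J_2 .$$
Here $J_1$ is minus the logarithm of the conditional probability of the observed value of $S$ given $(W,T_W)$, and $J_2$ is the same quantity given $(W,T)$. Both are non-negative. Given $W$, their means are entropies, and so are at most $\log\binom{|E|}{j}$. Since $\log\binom mj\le j\log(em/j)$, this proves (i).

For (ii), put $Y=J_1-j\log d$, so that the quantity to be bounded is $\mathbb E|Y-J_2|$. Note that $j\le\eta n$. As $S\subset T$, we have $\mathbb EJ_2\le\log\binom{n-1}j\le\eta n\log(e/\eta)$. Also
$$\mathbb Ee^{Y}\le d^{-j}\binom{nd/2}{j}\le(e/\eta)^{\eta n},$$
so Jensen's inequality gives $\mathbb EY^+\le\log2+\eta n\log(e/\eta)$. It remains to bound $\mathbb EY$ from below.

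Let $g(y)=(1+y\wedge d)^{-2}$. If $y$ is exponential with mean $d$, then $\mathbb Eg(y)\le2/d$. Hence, for any set $s$ of $j$ edges outside $T_W$,
$$\mathbb E\Big[\mathbf 1_{\{S=s\}}\prod_{f\in s}g(y_f)\,\Big|\,W,T_W\Big]\le(2/d)^j .$$
Apply Jensen's inequality conditionally on $S=s$, average over $s$, and use $y_f\le x_f$. This gives
$$\mathbb EY\ge-j\log2-2\,\mathbb E\sum_{f\in S}\log(1+x_f\wedge d).$$

The number of edges of $T$ heavier than $a$ is less than the number of components formed by the edges of weight at most $a$. Each such component contains any one of its vertices together with that vertex's neighbours along such edges. So for $a\le d$ the expected number of components is at most
$$n\,\mathbb E\big[(1+\mathrm{Bin}(d,1-e^{-a/d}))^{-1}\big]\le 2n/a .$$
Therefore
$$\mathbb E\sum_{f\in S}\log(1+x_f\wedge d)\le j\log(1+1/\eta)+\int_{1/\eta}^d\frac{2n}{a^2}\,da\le\eta n\big(\log(1+1/\eta)+2\big).$$
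We conclude using $\mathbb E|Y|=2\mathbb EY^+-\mathbb EY$. ∎

## 3 A convex partition function

Let $I$ be a finite set, and let $\mathcal C$ be a family of non-empty subsets of $I$, with repetitions allowed. Call $\mathcal C$ *$b$-sparse* if it contains every singleton, each of its sets has at most $b$ elements, and each element lies in at most $b$ sets. Two elements are adjacent if they lie in a common set. The *$r$-neighbourhood* of $e\in I$ consists of the sets containing an element within distance $r$ of $e$, up to isomorphisms fixing $e$. For given $b$ and $r$ there are finitely many such neighbourhoods. Put
$$\Phi(x)=\sum_{C\in\mathcal C}\max_{e\in C}|x_e|,\qquad Z(\mathcal C)=\int_{\mathbb R_+^I}e^{-\Phi}=2^{-|I|}\int_{\mathbb R^I}e^{-\Phi}.$$

The function $\Phi(x)-|x_e|$ is non-decreasing in $|x_e|$. Under the density proportional to $e^{-\Phi}$, the variable $|x_e|$ is thus stochastically dominated by a standard exponential, and
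$$\mathbb E|x_e|\le1,\qquad\mathbb Ex_e^2\le2 .\tag{3}$$

**Proposition 3.1.** *For all $b$ and $\varepsilon>0$ there exist $r$ and a real function $g$ of $r$-neighbourhoods such that every $b$-sparse family satisfies*
$$\Big|\log Z(\mathcal C)-\sum_{e\in I}g(e)\Big|\le\varepsilon|I| .$$

*Proof.* We first smooth the potential. For $\delta>0$ let
$$\Phi_\delta(x)=\sum_{C\in\mathcal C}\delta\log\sum_{e\in C}2\cosh(x_e/\delta).$$
This function is smooth, even and convex. Its partial derivatives are bounded by $b$, its Hessian has norm at most $b/\delta$, and $0\le\Phi_\delta-\Phi\le\delta b|I|\log(2b)$.

For $s\in[0,1]$ put $\Psi_s(x)=s\Phi_\delta(x)+\delta\|x\|^2/2$, where $\|\cdot\|$ is the Euclidean norm. By Jensen's inequality and (3),
$$\Big|\log\int_{\mathbb R^I} e^{-\Phi}-\log\int_{\mathbb R^I} e^{-\Psi_1}\Big|\le\delta|I|\,(1+b\log(2b)).$$
Fix $\delta$ so that the right-hand side is at most $\varepsilon|I|/2$. Let $\nu_s$ be the probability measure proportional to $e^{-\Psi_s}$. Differentiating in $s$ gives
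$$\log\int_{\mathbb R^I} e^{-\Psi_1}=\frac{|I|}2\log\frac{2\pi}\delta-\int_0^1\nu_s(\Phi_\delta)\,ds .\tag{4}$$
Integration by parts gives $\nu_s(\langle x,\nabla\Psi_s\rangle)=|I|$, and so $\nu_s(\|x\|^2)\le|I|/\delta$.

We now approximate $\nu_s$ by a local construction. Let $B$ be a Brownian motion in $\mathbb R^I$, and let $X$ solve
$$X_u=\sqrt2B_u-\int_0^u\nabla\Psi_s(X_w)\,dw .$$
Let $\tilde X$ be the stationary Langevin diffusion driven by the same $B$, with law $\nu_s$. Since $\Psi_s$ is $\delta$-strongly convex, $\|X_u-\tilde X_u\|\le e^{-\delta u}\|\tilde X_0\|$.

Let $X^{(j)}$ be the Picard iterates for $X$, starting from $X^{(0)}=0$. The map $\nabla\Psi_s$ vanishes at $0$ and is Lipschitz with constant $L=b/\delta+\delta$. Hence
$$\|X_u-X^{(J)}_u\|\le\sqrt2\,\sup_{w\le u}\|B_w\|\sum_{j\ge J}\frac{(Lu)^j}{j!}.$$
By Doob's inequality, $\mathbb E\sup_{w\le u}\|B_w\|\le2\sqrt{u|I|}$. Moreover, $\Phi_\delta$ is $b\sqrt{|I|}$-Lipschitz. We can therefore choose $u$ and then $J$, depending only on $b$ and $\varepsilon$, so that
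$$\big|\nu_s(\Phi_\delta)-\mathbb E\Phi_\delta(X^{(J)}_u)\big|\le\varepsilon|I|/2\qquad\text{for all }s\in[0,1].$$

By induction, the $e$-th coordinate of $X^{(J)}$ is a function of the coordinates of $B$ within distance $J$ of $e$. This function is determined by $s$ and the $J$-neighbourhood of $e$. Split each term of $\Phi_\delta$ equally among the elements of its set. This writes $\mathbb E\Phi_\delta(X_u^{(J)})$ as a sum over $e$ of a function of $s$ and the $(J+1)$-neighbourhood of $e$. Substituting in (4) completes the proof. ∎

## 4 Graphs of bounded average degree

### 4.1 Local approximation of the likelihood

In this section $d=1$. A *marked ball* is a ball in $G$ together with the restrictions of $W$ and of a $W$-forest to it.

**Lemma 4.1.** *For all $\Delta\ge2$, $R\ge1$ and $\varepsilon>0$ there exist $r$ and a bounded function $g$ of marked $r$-balls with the following property. If $W$ contains all vertices of degree greater than $\Delta$ and $t$ is a $W$-forest, then*
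$$\Big|\log Z(t)-\sum_{v\in V}g(v)\Big|\le\varepsilon n+2\Delta\sum_{v\in V}D(v)\mathbf 1_{\{D(v)>R\}} .$$

*Proof.* Let $\mathcal C$ consist of the singletons of $t$, together with the non-empty sets $C_f$ for which $f\notin t$ and both endpoints of $f$ have depth at most $R$. Call an edge $f\notin t$ *deep* if it has an endpoint of depth greater than $R$. By Jensen's inequality and (3),
$$0\le\log Z(\mathcal C)-\log Z(t)\le\sum_{f\text{ deep}}|C_f| .$$
Charge each deep edge $f$ to its deeper endpoint $v$. Then $|C_f|\le2D(v)$, and $v$ has degree at most $\Delta$. This gives the second error term.

The sets in $\mathcal C$ have at most $2R$ elements. If $e\in C_f\in\mathcal C$ with $f\notin t$, then $f$ has an endpoint among the at most $\Delta^R$ descendants of $e$ of depth at most $R$. So $\mathcal C$ is $b$-sparse with $b=2R+\Delta^{R+1}$, and Proposition 3.1 applies with $I=t$.

A neighbourhood of $e$ in $\mathcal C$ of bounded radius is determined by a marked ball of bounded radius around either endpoint of $e$. Share the contribution of $e$ equally among its endpoints outside $W$. These have degree at most $\Delta$, so the resulting function of vertices is bounded. ∎

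**Lemma 4.2.** *Suppose that $G_i$ converges locally. Let $W$ be the union of an $\eta$-sample and the set of vertices of degree greater than $\Delta$. For every bounded function $g$ of marked $r$-balls of $(G,W,T_W)$, the average $n^{-1}\sum_vg(v)$ converges in $L^1$ to a constant.*

*Proof.* Each edge of $T_W$ lies on the path from one of its endpoints to the root. Run Prim's algorithm for $j$ steps from every vertex of the $r$-ball around $v$. If all these runs reach $W$, they determine the marked ball.

Ball sizes are tight. By Lemma 2.1, for a uniform vertex $v$ the probability that some run fails tends to $0$ as $j\to\infty$, uniformly in $i$. By (A), we may therefore replace $g(v)$ by a bounded function of the $(r+j+2)$-ball around $v$, its weights, and its intersection with the sample.

On a set of bounded size, the sample is asymptotically a Bernoulli$(\eta)$ subset. The mean of the new average thus converges. The balls around two independent uniform vertices are disjoint with probability tending to one, so its variance tends to zero. ∎

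### 4.2 Proofs of the sparse results

*Proof of Theorem 1.1.* Choose $c\ge1$ with $|E|\le cn$ along the sequence. Fix $\eta\le1/3$, let $\Delta=\lceil2c/\eta\rceil$, and take $W$ as in Lemma 4.2. For large $n$ we have $|W|\le3\eta n$.

Take $g$ from Lemma 4.1, and let $\gamma$ be the limit given for it by Lemma 4.2. Combining these with Lemmas 2.1 and 2.2(i),
$$\limsup_{i\to\infty}\mathbb E\Big|\frac1n\log p_G(T)-\gamma\Big|\le6\eta\log\frac{ec}{3\eta}+\varepsilon+2\Delta\sum_{j>R}j(1-\eta)^j .$$
The right-hand side can be made arbitrarily small by choosing $\eta$, then $R$ and $\varepsilon$. So (A) gives convergence in $L^1$ to a constant. Two sequences with the same local limit can be interleaved, so the constant depends only on $\rho$. ∎

*Proof of Theorem 1.2.* Let $\Delta\ge2$ bound the degrees, and fix $R$. Let $S$ be the set of edges of $t=t_i$ whose removal leaves two parts, each with more than $R$ vertices. For large $n$ this is the edge set of a non-trivial subtree. Let $W$ be its vertex set.

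Then $t'=t\setminus S$ is a $W$-forest in which all depths are at most $R$. Both $W$ and $t'$ are determined by balls of bounded radius in $(G,t)$. By Lemma 4.1 and (A), $n^{-1}\log Z(t')$ converges.

The path $C_f$ for $t'$ is obtained from the one for $t$ by deleting the edges of $S$. Therefore
$$\Phi_{t'}(x)+\sum_{e\in S}x_e\le\Phi_t(x)\le\Phi_{t'}(x)+|E|\max_{e\in S}x_e .$$
Put $\beta=|S|/n$. Integrating the first inequality over all $x$, and the second over the region where $\max_{e\in S} x_e\le\beta$, gives
$$\beta^{|S|}e^{-\beta|E|}Z(t')\le p_G(t)\le Z(t').$$
Thus $n^{-1}|\log p_G(t)-\log Z(t')|\le\beta(\Delta+\log(1/\beta))$.

Every edge of a one-ended tree has a finite side, so $\lim_{R\to\infty}\limsup_i\beta=0$. Convergence follows from (A). Interleaving again shows that the limit depends only on the law of $(G,F,o)$. ∎

*Proof of Corollary 1.3.* Apply Lemma 4.2 with $\Delta$ the maximum degree. The forests $T$ and $T_W$ differ in at most $\eta n$ edges. Letting $\eta\to0$ shows that the empirical law of the $r$-balls of $(G_i,T_i)$ converges in probability. By the theorem of Aldous and Steele, its limit is the law of the $r$-ball of $(G,F,o)$. So for each $r$, the trees counted by $M_i(r)$ have total probability tending to one.

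Fix $\varepsilon>0$, and let $-h'$ be the limit that Theorem 1.2 assigns to $(G,F,o)$. If $r$ is large and then $i$ is large, every tree counted by $M_i(r)$ satisfies
$$|n^{-1}\log p_G(t)+h'|\le\varepsilon .$$
Otherwise a diagonal sequence of exceptions would contradict Theorem 1.2. Hence $h'=h(\rho)$ by Theorem 1.1. Summing the probabilities of these trees gives $|n^{-1}\log M_i(r)-h(\rho)|\le\varepsilon+o(1)$. ∎

## 5 Regular graphs of large degree

### 5.1 A branching process with levels

For $\eta\in[0,1)$ and $a\ge0$, let $\theta(a)=\theta_\eta(a)$ be the largest solution in $[0,1]$ of
$$1-\theta(a)=(1-\eta)e^{-a\theta(a)}.\tag{5}$$
If $\eta>0$, then $1-\theta(a)=\mathbb E(1-\eta)^{\xi}$, where $\xi\le\infty$ is the total size of a Poisson$(a)$ branching process. As $\eta\downarrow0$, the function $\theta_\eta$ decreases to $\theta_0$, and $\int_0^\infty(1-\theta_0)<\infty$. We suppress $\eta$ from the notation where possible.

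Let $A$ and $A'$ be independent with distribution function $\theta$. We also write $\theta$ for their law, which has an atom $\eta$ at $0$. Define
$$\varphi(a)=\mathbb E(a\vee A)=a+\int_a^\infty(1-\theta),\qquad m(a)=\varphi(a)-a\theta(a).$$
By (5),
$$\mathbb E\varphi(A)=\mathbb E(A\vee A')=2\int_\eta^1\log\frac{1-\eta}{1-u}\,du=2(1-\eta).\tag{6}$$

Consider the branching process of Section 1.2 with this $\theta$, and regard $y$ as the weight of the edge to the child $y$. An individual of level $a$ has a Poisson number of children with mean $m(a)\le m(0)$. Let $Q(a,\cdot)$ be the mean measure of their levels. Let $P_a(\tau)$ be the probability that the family tree of an individual of level $a$ is isomorphic to $\tau$.

For a rooted tree with edge weights $x$, let $A_v(x)$ be the largest weight between $v$ and the root. Put
$$z_\tau(a)=\int_{\mathbb R_+^{E(\tau)}}\exp\Big(-\sum_{v\in\tau}\varphi\big(a\vee A_v(x)\big)\Big)dx .$$
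Equation (5) says that $(1-\theta(a))e^{-m(a)}=(1-\eta)e^{-\varphi(a)}$. Multiplying the Poisson densities over the vertices of $\tau$ therefore gives
$$(1-\theta(a))P_a(\tau)=\frac{(1-\eta)^{|\tau|}z_\tau(a)}{|\mathrm{Aut}\,\tau|},\tag{7}$$
where $|\tau|$ is the number of vertices. Given the shape $\tau$, the weights have density proportional to the integrand of $z_\tau(a)$.

Using $\varphi(a)\ge a$ for the upper bound, and restricting to weights at most $1$ for the lower bound, we have
$$z_\tau(a)\le e^{-a},\qquad z_\tau(0)\ge e^{-\varphi(1)|\tau|}.\tag{8}$$

**Lemma 5.1.** *We have $\theta Q=\theta-\eta\delta_0$. Started from level $a$, the process dies out if $\eta>0$ or $a>1$. If $\eta>0$, then $\eta\sum_{j\ge0}\delta_0Q^j=\theta$.*

*Proof.* Under the product of $\theta(da)$ and Lebesgue measure $dy$, the set $\{a\vee y\le b\}$ has measure $b\theta(b)$. So on $(0,\infty)$ the measure $\theta Q$ equals $(1-\theta(b))\,d(b\theta(b))$, which is $d\theta(b)$ by (5). This proves the first claim.

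Suppose that $\eta>0$ or $a>1$. For $b\ge a$, the strictly concave function $u\mapsto1-(1-\eta)e^{-bu}-u$ (affine if $b=0$) has negative derivative at $\theta(b)$. That is, $b(1-\theta(b))<1$. This expression is continuous in $b$ and tends to $0$ at infinity, so its supremum $\alpha$ over $b\ge a$ is less than $1$.

The function $g(b)=\exp(\lambda\int_b^\infty(1-\theta))$ is bounded and at least $1$. For $b\ge a$,
$$Qg(b)=b(1-\theta(b))g(b)+\frac{g(b)-1}\lambda\le\Big(\alpha+\frac1\lambda\Big)g(b).$$
Taking $\lambda$ large shows that the mean generation sizes decay exponentially, uniformly over initial levels $b\ge a$. This proves extinction. The last claim follows by iterating $\theta=\eta\delta_0+\theta Q$. ∎

For $\eta>0$, the lemma shows that $\eta|\tau|P_0(\tau)$ is a probability distribution on $\mathcal T$. Choose a tree from this distribution and mark a uniform vertex, and call the resulting law $\mathbb M$. If we add weights with their conditional law given the shape, the marked vertex has level distributed as $A$.

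### 5.2 The trees of the wired forest

Until Section 5.4, we fix $\eta\in(0,1/2]$. The graph $G$ is $d$-regular with $d\to\infty$, the weights have mean $d$, and $W$ is an $\eta$-sample. All limits are uniform over the choices of vertices involved.

For $S\subset V$ and $u\notin S$, let $A_u^S$ be the least $a$ such that $u$ is joined to $W$ in $G-S$ by edges of weight at most $a$. If every component of $G-S$ meets $W$, this is the largest weight between $u$ and its root in the wired forest of $G-S$. Let $\mathcal E_S$ be the event that every vertex outside $S$ with a neighbour in $S$ has at least $\eta d/2$ neighbours in $W\setminus S$.

**Lemma 5.2.** *Let $S$ have bounded size, and condition on any value of $W\cap S$. Then $\mathbb P(\mathcal E_S)\to1$. For each $a\ge0$ and each $u\notin S$ with a neighbour in $S$,*
$$\mathbb E[a\vee A_u^S\mid\mathcal E_S]\to\varphi(a).$$
*Moreover, $\mathbb E\varphi(A_u^\emptyset)\to2(1-\eta)$ for every vertex $u$.*

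*Proof.* Explore the cluster of $u$ in $G-S$ formed by the edges of weight at most $a$. During any bounded number of steps, each vertex has $d-O(1)$ unexplored neighbours. So the size of the cluster converges in law, on $\mathbb N\cup\{\infty\}$, to that of a Poisson$(a)$ branching process. The cluster avoids $W$ with limiting probability $1-\theta(a)$. Hence $A_u^S\to A$ in distribution.

By Hoeffding's inequality for sampling without replacement, a given vertex has fewer than $\eta d/2$ neighbours in $W\setminus S$ with probability at most $e^{-cd}$, where $c=c(\eta)>0$. A union bound gives $\mathbb P(\mathcal E_S)\to1$. When $u$ has at least $\eta d/2$ such neighbours, $A_u^S$ is stochastically dominated by an exponential of mean $2/\eta$. This gives the uniform integrability needed for the second claim.

For the last claim we must also control the exceptional event. Given $W$, the mean of $A_u^\emptyset$ is at most $d\cdot\mathrm{dist}_G(u,W)$. This distance has bounded second moment, by Lemma 2.1. The exceptional event therefore contributes $O(de^{-cd/2})$ by the Cauchy–Schwarz inequality. Now use (6). ∎

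Let $\tau(u)$ be the tree of $T_W$ containing $u$, rooted at its vertex of $W$ and marked at $u$.

**Proposition 5.3.** *Fix $j$, and let $u_1,\dots,u_j$ be distinct vertices. With probability tending to one they lie in distinct trees of $T_W$. The shapes of $\tau(u_1),\dots,\tau(u_j)$ converge in total variation to $j$ independent samples from $\mathbb M$.*

*Proof.* Fix marked rooted trees $(\tau_l,v_l)$ for $l\le j$. By (7),
$$\mathbb M(\tau_l,v_l)=\frac{\eta(1-\eta)^{|\tau_l|-1}z_{\tau_l}(0)}{|\mathrm{Aut}(\tau_l,v_l)|}.$$
It suffices to show that the probability of seeing distinct trees with these shapes is at least $\prod_l\mathbb M(\tau_l,v_l)-o(1)$, because these products sum to one.

The number of families of disjoint copies of these trees in $G$, with $v_l$ placed at $u_l$, is
$$(1-o(1))\prod_l\frac{d^{|\tau_l|-1}}{|\mathrm{Aut}(\tau_l,v_l)|}.$$
Fix such a family, with vertex set $S$ and edge set $s$. The probability that $W\cap S$ is its set of roots tends to $\prod_l\eta(1-\eta)^{|\tau_l|-1}$. Condition on this event and on $\mathcal E_S$. Since $G$ is connected, every component of $G-S$ then meets $W$.

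Given the weights $x$ on $s$ and the weights in $G-S$, the union of $s$ with the wired forest of $G-S$ equals $T_W$ provided that:

- every edge $vu$ with $v\in S$ and $u\notin S$ is heavier than $A_v(x)\vee A_u^S$;
- every edge within $S$ and not in $s$ is heavier than $\max_{e\in s}x_e$.

These conditions hold with conditional probability at least
$$\exp\Big(-\frac1d\sum_{v\in S}\ \sum_{u\sim v,\,u\notin S}A_v(x)\vee A_u^S-\frac{|S|^2}d\max_{e\in s}x_e\Big).$$
For fixed $x$, Jensen's inequality and Lemma 5.2 show that the mean of this expression is at least $\exp(-\sum_{v\in S}\varphi(A_v(x)))-o(1)$.

The density of $x$ is $d^{-|s|}\exp(-\sum_{e\in s} x_e/d)$. By Fatou's lemma, the family consists of trees of $T_W$ with conditional probability at least $(1-o(1))d^{-|s|}\prod_lz_{\tau_l}(0)$. Distinct families give disjoint events, and summing over them proves the bound. ∎

### 5.3 The likelihood of the wired forest

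**Proposition 5.4.** *In $L^1$,*
$$\frac1n\log Z(T_W)\to\kappa_\eta:=1-\eta+\eta\sum_{\tau\in\mathcal T}P_0(\tau)\log z_\tau(0).$$

*Proof.* Condition on $W$ and on $T_W=t$. For $x\in\mathbb R_+^t$, let $A_v(x)$ be the largest weight between $v$ and its root. Put
$$U(x)=\sum_{v\in V}\varphi(A_v(x)),\qquad Z_0(t)=\int_{\mathbb R_+^t} e^{-U}=\prod_{\tau\text{ tree of }t}z_\tau(0).$$
We have
$$\log Z_0(t)=\sum_{v\in V}\frac{\log z_{\tau(v)}(0)}{|\tau(v)|},$$
and the summands are bounded by (8). Proposition 5.3 with $j=2$ shows that $n^{-1}\log Z_0(T_W)$ converges in $L^2$ to $\eta\sum_\tau P_0(\tau)\log z_\tau(0)$. It remains to prove that $\Lambda=\log(Z(t)/Z_0(t))$ satisfies $\Lambda/n\to1-\eta$ in $L^1$.

Let $\mu$ and $q$ be the probability measures with densities $e^{-\Phi_t}/Z(t)$ and $e^{-U}/Z_0(t)$. The relative entropy of each with respect to the other is non-negative, so
$$q(U-\Phi_t)\le\Lambda\le\mu(U-\Phi_t).\tag{9}$$

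Consider the upper bound first. The function $\Phi_t$ is positively homogeneous of degree one, so $\int e^{-\lambda\Phi_t}=\lambda^{-|t|}Z(t)$. Differentiating at $\lambda=1$ gives $\mu(\Phi_t)=|t|=n-\lceil\eta n\rceil$. Since $\mu$ is the true conditional law of the weights, Lemma 5.2 gives $\mathbb E\mu(U)=(2(1-\eta)+o(1))n$. Hence
$$\mathbb E\Lambda\le(1-\eta+o(1))n .\tag{10}$$

For the lower bound, note that $\max_{e\in C_{uv}}x_e\le A_u\vee A_v$. By (9),
$$\Lambda\ge\Lambda^-:=\sum_{v\in V}q(\varphi(A_v))-\frac1d\sum_{uv\in E}q(A_u\vee A_v).$$
The summands are bounded in $L^2$. To see this, note that under $q$, if the parent of $v$ has level $a$, the weight $y$ of the edge joining them has density proportional to $z_\sigma(a\vee y)$. Here $\sigma$ is the subtree of descendants of $v$. Since $\varphi'=\theta\ge\eta$, the function $b\mapsto e^{\eta b}z_\sigma(b)$ is non-increasing. So $(y-a)^+$ is stochastically dominated by an exponential of mean $1/\eta$. Thus $q(A_v)\le D(v)/\eta$, and Lemma 2.1 gives the bound.

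Under $q$, distinct trees carry independent weights, each with the conditional law of the branching process given its shape. By Proposition 5.3 and the remark after Lemma 5.1, the means of the summands tend to $\mathbb E\varphi(A)$ and $\mathbb E(A\vee A')$. Two independent uniform edges have four distinct endpoints with probability tending to one. Proposition 5.3 with $j\le4$ therefore shows that, after truncation, each of the two averages has vanishing variance. As $|E|=nd/2$, we obtain from (6) that
$$\Lambda^-/n\to2(1-\eta)-(1-\eta)=1-\eta\quad\text{in }L^1 .$$
Together with (10) and $\Lambda\ge\Lambda^-$, this gives $\mathbb E|\Lambda-\Lambda^-|=o(n)$, and the result follows. ∎

### 5.4 Removing the wiring

**Proposition 5.5.** *The constant $\kappa$ in (1) is positive and finite, and $\kappa_\eta\to\kappa$ as $\eta\downarrow0$.*

*Proof.* Let $\eta\in[0,1/2]$. The subtrees of the children of an individual of level $a$ form a Poisson process on $\mathcal T$. By (7), its intensity is
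$$\mu_a(\sigma)=\int Q(a,db)P_b(\sigma)=\frac{(1-\eta)^{|\sigma|}}{|\mathrm{Aut}\,\sigma|}\int_0^\infty z_\sigma(a\vee y)\,dy .\tag{11}$$
Define
$$\pi_\eta(\sigma)=\int_{(0,\infty)}\theta(db)P_b(\sigma)=\int\theta(da)\mu_a(\sigma)=\frac{(1-\eta)^{|\sigma|}}{|\mathrm{Aut}\,\sigma|}\,\mathbb E\int_0^\infty z_\sigma(A\vee y)\,dy .\tag{12}$$
The middle equality holds by Lemma 5.1, which also shows that $\pi_\eta$ has total mass $1-\eta$. We have $\pi_0=\pi$. By (8) and dominated convergence, $\pi_\eta(\sigma)\to\pi(\sigma)>0$ as $\eta\downarrow0$.

Let $\sigma_1,\dots,\sigma_N$ be the subtrees at the root of $\sigma$, and let $s(\sigma)$ be the product of the factorials of their multiplicities. Then
$$P_a(\sigma)=\frac{e^{-m(a)}}{s(\sigma)}\prod_{l=1}^N\mu_a(\sigma_l).$$
Define similarly
$$\Pi_\eta(\sigma)=\frac{e^{-1}}{s(\sigma)}\prod_{l=1}^N\pi_\eta(\sigma_l).$$
This measure has total mass $e^{-\eta}$, and $\Pi_0=\Pi$. By (11), $\mu_a(\sigma)$ is non-increasing in $a$, so $\pi_\eta(\sigma)\ge\theta(a)\mu_a(\sigma)$. Consequently
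$$\log\frac{P_a(\sigma)}{\Pi_\eta(\sigma)}\le1+N\log\frac1{\theta(a)}.\tag{13}$$

Put $\ell_\eta=\log(\pi_\eta/\Pi_\eta)$. We claim that for every $\mathcal S\subset\mathcal T$,
$$\pi_\eta(\mathcal S)\log\pi_\eta(\mathcal S)\le\sum_{\sigma\in\mathcal S}\pi_\eta(\sigma)\ell_\eta(\sigma)\le C\,\pi_\eta(\mathcal S)^{1/2},\tag{14}$$
with $C$ independent of $\eta$. It suffices to consider finite $\mathcal S$, since that case implies absolute summability. The lower bound is the log-sum inequality.

For the upper bound, let $(A,\sigma)$ have law $\theta(da)P_a(\sigma)$. The function $u\mapsto u\log(u/\Pi_\eta(\sigma))$ is convex and vanishes at $0$. By Jensen's inequality and (13), the sum in (14) is at most
$$\mathbb E\Big[\Big(1+N\log\frac1{\theta(A)}\Big)\mathbf 1_{\{A>0,\ \sigma\in\mathcal S\}}\Big].$$
Given $A$, the variable $N$ is Poisson with mean at most $\int_0^\infty(1-\theta_0)$. Also $\mathbb P(\theta(A)\le u)\le u$. The Cauchy–Schwarz inequality now gives (14).

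It follows from (14) that $\kappa<\infty$. Since $\pi_\eta\to\pi$ pointwise and in total mass, it also follows that
$$\sum_\sigma\pi_\eta(\sigma)\ell_\eta(\sigma)\to\kappa\qquad\text{as }\eta\downarrow0.\tag{15}$$

Now let $\eta>0$, and write $\tau_v$ for the subtree of descendants of $v$ in $\tau$. We have $|\mathrm{Aut}\,\tau|=\prod_vs(\tau_v)$. The factors $\pi_\eta(\tau_v)$ cancel in the following sum, and (7) gives
$$\log\frac{P_0(\tau)}{\Pi_\eta(\tau)}+\sum_{v\ne\text{root}}\ell_\eta(\tau_v)=|\tau|+(|\tau|-1)\log(1-\eta)+\log z_\tau(0).$$
Multiply by $\eta P_0(\tau)$ and sum over $\tau$. By Lemma 5.1, $\eta\sum_\tau|\tau|P_0(\tau)=1$, and non-root vertices with subtree $\sigma$ receive total weight $\pi_\eta(\sigma)$. Hence
$$\kappa_\eta=\sum_\sigma\pi_\eta(\sigma)\ell_\eta(\sigma)+\eta\sum_\tau P_0(\tau)\log\frac{P_0(\tau)}{\Pi_\eta(\tau)}-\eta-(1-\eta)\log(1-\eta).$$
The second sum is non-negative, and by (13) it is at most $1+m(0)\log(1/\eta)$. So (15) gives $\kappa_\eta\to\kappa$.

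Finally, take $\eta=0$. Under $\Pi$, the degree of the root is Poisson. Under $\pi$, it is mixed Poisson with parameter $m(A)$. This parameter is not constant, because $m'(a)=-a\theta'(a)<0$ for $a>1$. The variance of the degree under $\pi$ therefore exceeds its mean. Thus $\pi\ne\Pi$, and $\kappa>0$. ∎

*Proof of Theorem 1.4.* Since $d<n$, we have $n^{-1}\log d\to0$. By Lemma 2.2(ii) and Proposition 5.4, for every $\eta\in(0,1/2]$,
$$\limsup_{i\to\infty}\mathbb E\Big|\frac1n\log p_G(T)+\log d-\kappa_\eta\Big|\le C\eta\log(1/\eta).$$
Let $\eta\downarrow0$ and apply Proposition 5.5. ∎
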